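# Enveloping $A_\infty$-algebras and flat quantization of $L_\infty$-algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stiénon, Vitagliano and Xu attached an $A_\infty$-algebra to every Lie pair. They proposed it as the enveloping algebra of an $L_\infty$-algebroid, and expected it to give a flat deformation quantization. We construct an enveloping $A_\infty$-algebra for every $L_\infty$-algebroid of finite rank, over any graded commutative algebra in characteristic zero. We prove that it is a flat quantization of the linear $P_\infty$-structure, with no cohomological hypothesis, and that it models the dg algebra that is universal for representations. For Lie pairs it is isomorphic to the algebra of Stiénon, Vitagliano and Xu, which confirms their expectation. In the smooth case we classify all homogeneous quantizations, flat or curved.

## 1. Introduction

### 1.1. Known results

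Let $(L,A)$ be a Lie pair over a manifold $M$. Put $R=C^\infty(M)$ and $\mathcal U_{L/A}=\mathcal U(L)/\mathcal U(L)\Gamma(A)$. The main theorem of Stiénon–Vitagliano–Xu [SVX] gives an $A_\infty$-structure on
$$\mathbb A(L,A)=\Gamma(\Lambda A^\vee)\otimes_R\mathcal U_{L/A},$$
independent of choices up to isomorphism. It extends Vitagliano's theorem for foliations [V1].

The proof transfers the product from the enveloping algebra of a strict dg Lie algebroid that is special to Lie pairs. The authors propose $\mathbb A(L,A)$ as the universal enveloping algebra of the $L_\infty$-algebroid $A[1]\times_M L/A$, without establishing a universal property. They also state the expectation that it gives a *flat* (uncurved) deformation quantization of the associated linear $P_\infty$-structure.

The other relevant results are the following.

* Enveloping algebras of ordinary Lie algebroids, and the resulting quantizations, are due to Rinehart [R] and Nistor–Weinstein–Xu [NWX]. For an $L_\infty$-algebra, Baranovsky [Ba] constructed an enveloping $A_\infty$-structure on the symmetric algebra; see also [KT].
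* Nuiten [Nu] proved that $L_\infty$-algebroids can be rectified up to weak equivalence. Toën–Vezzosi [TV] attach to a derived foliation a filtered dg algebra whose modules are crystals and whose associated graded is equivalent to a symmetric algebra. These results determine an envelope up to quasi-isomorphism. They do not give polydifferential operations with a prescribed semiclassical limit.
* By Cattaneo–Felder [CF], $P_\infty$-structures on graded manifolds have possibly *curved* quantizations. They remove the curvature when a second cohomology group vanishes, and observe that it vanishes for pairs of Lie algebras. The recent extension [AM] uses the same type of hypothesis. A $(-1)$-shifted analogue of the linear problem is solved in [BPX].

### 1.2. Setting

Let $\Bbbk$ be a field of characteristic zero. Algebras are unital, objects are $\mathbb Z$-graded, direct products are taken degreewise, and the Koszul sign rule applies.

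Let $C$ be a graded commutative algebra and $E$ a finitely generated projective graded $C$-module. Put $W=E^\vee$ and $V=W[-1]$, and let $\delta:W\to V$ be the tautological map of degree one. With symmetric powers taken over $C$, set
$$\Omega=\prod_{n\ge0}S^nV,\qquad \mathfrak m=\prod_{n\ge1}S^nV,\qquad S=\bigoplus_{r\ge0}S^rE .$$
Elements of $S^rE$ have *weight* $r$.

An **$L_\infty$-algebroid** structure on $E$ is a continuous derivation $Q$ of $\Omega$ of degree one with $Q^2=0$ and $Q\mathfrak m\subset\mathfrak m$. Write $Q=\sum_{j\ge0}Q_j$, where $Q_j$ raises the symmetric degree by $j$. Infinitely many $Q_j$ may be nonzero.

The brackets and anchors extend to multiderivations $\lambda_n$ of $S$, of degree $2-n$ and weight $1-n$, with $\lambda_0=0$. They form the **linear $P_\infty$-structure** [Br, BCSX]; see (2.1).

A **homogeneous quantization** is a possibly curved $A_\infty$-structure $\mu=\sum_{k\geq 0}\epsilon^k m^{(k)}$ on $S[[\epsilon]]$ such that:

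* $m^{(k)}_n:S^{\otimes n}\to S$ has weight $2-n-k$ and is polydifferential, meaning a differential operator of bounded order in each argument;
* $m^{(0)}$ is the commutative product of $S$;
* $\operatorname{Alt}m^{(1)}_n=\lambda_n$ for all $n$, where $\operatorname{Alt}$ is the signed sum over permutations of the arguments.

It is **flat** if $\mu_0=0$. This is the definition of [CF] with a homogeneity condition added. Since weights in $S$ are nonnegative, we may set $\epsilon=1$ and work with $m=\sum m^{(k)}$ without loss of information.

An **equivalence** is a transformation $m\mapsto e^{\operatorname{ad}\beta}m$ for the Gerstenhaber bracket. Here $\beta=\sum_{k\ge1}\beta^{(k)}$, and $\beta^{(k)}_n$ is polydifferential of degree $1-n$ and weight $1-n-k$. The equivalence is **flat** if $\beta_0=0$. A flat equivalence is thus an $A_\infty$-isomorphism equal to the identity modulo $\epsilon$.

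A **representation** in a dg algebra $(B,d)$ consists of a dg algebra map $(C,Q_0)\to B$ and a continuous differential $Q_\tau$ on $\Omega\hat\otimes B=\prod_n S^nV\otimes_CB$. We require that $Q_\tau$ make this space a dg $(\Omega,B)$-bimodule, and that
$$\tau:=Q_\tau(1\otimes1)\in\mathfrak m\hat\otimes B.$$
When $B$ is the endomorphism algebra of a complex, this is a representation up to homotopy in the usual sense; compare [V2].

### 1.3. Results

The only auxiliary choice in our construction is a torsion-free connection. These are defined in Section 3 and always exist.

**Theorem A.** *For every $L_\infty$-algebroid, each torsion-free connection $\nabla$ determines a flat homogeneous quantization $U^\nabla=(S,m^\nabla)$. It has the following properties.*

1. *On $C\oplus E$, the equality $\operatorname{Alt}m^\nabla_n=\lambda_n$ holds exactly, for every $n$.*
2. *$U^\nabla$ is strictly unital, and $m^\nabla_n$ is $C$-linear in its first argument for $n\ge2$.*
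3. *Up to flat equivalence, $U^\nabla$ does not depend on $\nabla$.*

**Theorem B.** *There is a dg algebra $\mathbb U$ with a universal representation: dg algebra maps $\mathbb U\to B$ correspond bijectively to representations in $B$. Every representation determines an $A_\infty$-morphism $\Phi:U^\nabla\rightsquigarrow B$, naturally in $B$. For $B=\mathbb U$, this morphism is a quasi-isomorphism.*

For a Lie pair, take $C=\Gamma(\Lambda A^\vee)$ and $E=C\otimes_R\Gamma(L/A)$. A splitting of $L\to L/A$ identifies $\Omega$ with $\Gamma(\Lambda L^\vee)$. The $L_\infty$-algebroid of the pair is given by $Q=d_L$ [BCSX, Proposition 4.1].

**Theorem C.** *For a Lie pair there is an $A_\infty$-isomorphism $U^\nabla\rightsquigarrow\mathbb A(L,A)$. Its linear part is $C$-linear, is filtered, and induces the identity of $\Gamma(\Lambda A^\vee\otimes S(L/A))$ on associated graded modules.*

Hence $\mathbb A(L,A)$ is a model of the universal algebra $\mathbb U$, and up to isomorphism it is a flat quantization.

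By the **smooth case** we mean that $\Bbbk=\mathbb R$ or $\mathbb C$, $C=\Gamma(SG)$ and $E=C\otimes_R\Gamma(G')$, for graded vector bundles $G,G'$ of finite rank over $M$. This includes all Lie pairs.

**Theorem D.** *In the smooth case there are canonical bijections, sending $U^\nabla$ to $0$,*
$$\frac{\{\text{flat homogeneous quantizations}\}}{\text{flat equivalence}}\cong H^2(\mathfrak m,Q),\qquad
\frac{\{\text{homogeneous quantizations}\}}{\text{equivalence}}\cong H^2(\Omega,Q).$$
*The map $H^2(\Omega,Q)\to H^2(C,Q_0)$ sends a quantization to the class of its curvature. This class vanishes if and only if the quantization is equivalent to a flat one.*

For a Lie algebra, $H^2(\mathfrak m,Q)$ is the group in Sridharan's classification [Sr]. For the Dolbeault pair of a complex manifold, it is the group that classifies twisted differential operators [BB].

To my knowledge, Theorems A, C and D are new, and flat quantization was open already for general Lie pairs. What Theorem B adds to the homotopical theory of [Nu, TV] is that the explicit quantization $U^\nabla$ is the envelope. We do not address flat quantization of nonlinear $P_\infty$-structures.

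The construction adapts Fedosov's method [F, D], which was applied to Lie pairs in [BCSX, BSX]. The algebra $\mathbb U$ combines the cobar construction of [HS, Ba] with Kapranov's free Lie algebroids [K].

## 2. Conventions and standard tools

**Generating functions.** Let $\mathfrak n$ be the maximal ideal of a finite-dimensional local graded commutative algebra. We extend scalars to this algebra without changing notation. For a Hochschild cochain $\phi=(\phi_n)$ of $S$ and an element $x\in\mathfrak n\otimes S$ of degree one, put
$$\hat\phi(x)=\sum_n\phi_n(x,\dots,x).$$
We use the bar construction signs for which a dg algebra has $\hat m(x)=dx+x^2$.

By polarization, $\hat\phi$ determines $\operatorname{Alt}\phi$. The map $\operatorname{Alt}$ takes the Gerstenhaber bracket to the Nijenhuis–Richardson bracket, which up to sign is the bracket of the formal vector fields $\hat\phi$. In particular, $\operatorname{Alt}$ kills the image of the Hochschild differential $d_{\rm H}=[m^{(0)},-]$.

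If $d_{\rm H}\phi=0$, then $\operatorname{Alt}\phi$ is a multiderivation. Indeed, the Hochschild chain $[uv]-u[v]-(-1)^{|u||v|}v[u]$ is a boundary. So is its shuffle product with the cycles $[u_2],\dots,[u_n]$, and $\phi$ vanishes on boundaries.

For $e\in\mathfrak n\otimes E$ of degree one, let $\mathrm{ev}_e:\Omega\to C$ be the $C$-algebra map with $\mathrm{ev}_e(\delta y)=\langle e,y\rangle$ for $y\in W$. On $C\oplus E$, the generating function $\kappa(x)=\sum\frac1{n!}\lambda_n(x,\dots,x)$ is
$$\kappa(f+e)=\mathrm{ev}_e(Qf)+\kappa(e),\qquad
\langle\kappa(e),y\rangle=\mathrm{ev}_e\,Q\big(\langle e,y\rangle-\delta y\big).\tag{2.1}$$
These are Voronov's derived brackets [Vo], and (2.1) fixes our signs. For an ordinary Lie algebroid it gives $\kappa(f+e)=\rho(e)f+\frac12[e,e]$.

**Homotopy transfer.** A *contraction* $(I,P,H)$ consists of chain maps $I,P$ and a homotopy $H$ with
$$PI=1,\qquad 1-IP=dH+Hd,\qquad HI=0,\quad PH=0,\quad H^2=0.$$
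We use three standard facts; see [Be, LV].

**(T1)** Suppose $d+t$ is another differential and the following series converge. Then
$$I'=\sum_r(-Ht)^rI,\qquad P'=\sum_rP(-tH)^r,\qquad H'=\sum_r(-Ht)^rH$$
form a contraction, after $PtI'$ is added to the differential of the small complex.

**(T2)** If the large complex is a dg algebra, the small one inherits an $A_\infty$-structure. For $n\ge2$, $m_n$ is a signed sum over planar binary trees, with $I$ on leaves, products on vertices, $H$ on internal edges and $P$ on the root. In particular,
$$\hat m(x)=m_1x+P(F^2),\qquad\text{where } F=Ix-H(F^2).\tag{2.2}$$
The maps $I$ and $P$ extend to $A_\infty$-morphisms $\mathbb I$ and $\mathbb P$.

**(T3)** If a dg algebra acts on the large complex, the maps
$$(z_1,\dots,z_n)\mapsto\pm Pz_1Hz_2\cdots Hz_nI$$
form an $A_\infty$-morphism to the endomorphism algebra of the small complex.

## 3. The Fedosov algebra

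Let
$$K=\prod_{a,q\ge0}S^aV\otimes_CS^qW .$$
We call $a$ the $V$-degree and $q$ the $W$-degree. Let $J=WK$ be the ideal where $q\ge1$.

Extend $\delta$ to an $\Omega$-linear derivation of $K$. Let $\delta^*$ be the $C$-linear derivation with $\delta^*\delta y=y$ and $\delta^*y=0$ for $y\in W$. Then $[\delta,\delta^*]=a+q$. Put $h=\delta^*/(a+q)$, with $h=0$ on $C$. Let $i:C\to K$ be the inclusion and $p:K\to C$ the projection. Then
$$\delta h+h\delta=1-ip,\qquad h^2=0,\quad hi=0,\quad ph=0 .\tag{3.1}$$

An element $e\in E$ acts on $K$ by the $\Omega$-linear derivation $\partial_e$ with $\partial_ey=\langle e,y\rangle$. These derivations commute in the graded sense, so every $u\in S$ gives an operator $\partial_u$. The pairing of $S^rE$ with $S^rW$ is perfect. Hence $\varphi\otimes u\mapsto\varphi\,\partial_u$ identifies
$$\mathcal D=K\otimes_CS$$
with an algebra of operators on $K$. If $u\mapsto\sum u'\otimes u''$ is the coproduct of $S$ over $C$, the product in $\mathcal D$ is
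$$(\varphi\otimes u)(\psi\otimes v)=\sum\pm\,\varphi\,\partial_{u'}(\psi)\otimes u''v .\tag{3.2}$$

The algebra $\mathcal D$ is filtered by order, with $\mathcal D_{\le r}=K\otimes S^{\le r}E$. The subspace $K\otimes E$ consists of all continuous $\Omega$-linear derivations of $K$.

Give $S^aV\otimes S^qW\otimes S^rE$ the **Euler degree** $q-r$. This degree is additive under (3.2). Each $\mathcal D_{\le r}$ is the direct product of its Euler components, which lie in degrees $\ge-r$.

The maps $h,i,p$ act on $\mathcal D$ through the factor $K$, and $[\delta,-]=\delta\otimes1$. Thus $(i,p,-h)$ contracts $(\mathcal D,-[\delta,-])$ onto $(S,0)$. Moreover, $i:S\to\mathcal D$ is an algebra map.

A **connection** is a continuous derivation $\nabla$ of $K$ of degree one that extends $Q$ and preserves $W$-degree. It is **torsion-free** if $[\nabla,\delta]=0$. Let $\nabla_j$ be the part of $\nabla$ that raises $V$-degree by $j$.

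**Lemma 3.1.** *Torsion-free connections form a nonempty affine space. Each satisfies $\nabla_0^2=0$ and $[\nabla_0,\delta]=[\nabla_0,h]=0$.*

*Proof.* A connection $\nabla'$ exists because $W$ is projective. Its torsion $[\nabla',\delta]$ sends $y\in W$ to $Q\delta y+\delta\nabla'y$, which lies in $\mathfrak m$. So the torsion belongs to $\mathfrak m\otimes E$, and it commutes with $\delta$. By (3.1), $\nabla'-h[\nabla',\delta]$ is a torsion-free connection. The defining conditions are affine.

If $\nabla$ is torsion-free, taking components gives $[\nabla_0,\delta]=0$. Thus $\delta:W\to V$ intertwines $\nabla_0$ and $-Q_0$. Consequently $\nabla_0^2$ and $[\nabla_0,\delta^*]$ vanish on generators. Since $\nabla_0$ preserves $a+q$, also $[\nabla_0,h]=0$. ∎

Fix a torsion-free connection $\nabla$.

**Lemma 3.2.** *There is a unique $X=\sum_{j\ge1}X_j\in K\otimes E$ of degree one, with $X_j$ of Euler degree $j$, such that*
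$$X=h\big(\nabla^2+[\nabla,X]+X^2\big).$$
*The derivation $D=-\delta+\nabla+X$ satisfies $D^2=0$.*

*Proof.* Since $Q^2=0$, the derivation $\nabla^2$ lies in $K\otimes E$. It has Euler degree zero. As $h$ raises Euler degree by one, the equation determines the $X_j$ recursively.

Write the equation as $X=hY$, and put $Z=D^2=Y-[\delta,X]$. By (3.1), $hZ=0$. Also $pZ=0$, because $Z\in K\otimes E$ has Euler degrees $\ge0$. From $[D,Z]=0$ we get
$$Z=h[\delta,Z]=h[\nabla+X,Z].$$
The operator on the right raises Euler degree, so $Z=0$. ∎

Commutators with $\nabla$ and with $X_j$ preserve $K$ and $K\otimes E$, and hence each $\mathcal D_{\le r}$. So $(\mathcal D,d=[D,-])$ is a dg algebra. Write
$$d=-[\delta,-]+t,\qquad t=\sum_{j\ge0}t_j,\qquad t_0=[\nabla,-],\quad t_j=[X_j,-]\ \ (j\geq1).$$
The operator $t_j$ has Euler degree $j$. Therefore $ht$ raises Euler degree, and (T1) applies.

Since $\nabla+X$ preserves $J$, the operator $t$ preserves $J\otimes S$. This subspace contains $\operatorname{im}h$ and is killed by $p$, so the projection is unchanged. We obtain a contraction $(I,p,H)$ of $(\mathcal D,d)$ onto $(S,m_1)$, where
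$$I=\sum_r(ht)^ri,\qquad H=-\sum_r(ht)^rh,\qquad m_1=p\,t\,i.\tag{3.3}$$
All these maps preserve the order filtration.

Put $N=\ker H$. By (3.3) and (3.1), $N=\ker h=i(S)\oplus\operatorname{im}h$. Hence
$$z\equiv ip(z)\pmod{J\otimes S}\qquad\text{for all } z\in N.\tag{3.4}$$

**Definition.** $U^\nabla=(S,m)$ is the $A_\infty$-algebra transferred from $(\mathcal D,d)$ along $(I,p,H)$. It has no curvature, by construction.

## 4. Proof of Theorem A

**Step 1: weights.** Expand the tree formula for $m_n$, $n\geq2$, using (3.3). Each term has one factor $h$ for each of the $n-2$ internal edges, and further factors $ht_{j_1},\dots,ht_{j_r}$. Put
$$k=(j_1+1)+\dots+(j_r+1).$$
The term raises Euler degree by $n-2+k$. On $S$, Euler degree is minus the weight, so the term has weight $2-n-k$.

Let $m_n^{(k)}$ be the finite sum of terms with a given $k$. For $n=1$ put $m_1^{(0)}=0$ and $m_1^{(k)}=p\,t_{k-1}\,i$, which has weight $1-k$.

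Since $i$ is multiplicative and $hi=0$, the only nonzero term with $k=0$ is the product of $S$. The $A_\infty$-relations split by weight. Hence $\sum\epsilon^km^{(k)}$ is an $A_\infty$-structure.

**Step 2: polydifferentiality.** Regard $\mathcal D^{a,q}=S^aV\otimes S^qW\otimes S$ as an $S$-module. Consider the components of our operations between these modules.

* The components of $h,i,p$ are $S$-linear.
* The part of (3.2) with $u'\in S^cE$ has order at most $c$ in the first argument and is $S$-linear in the second. So the components of the product are polydifferential, and those of $t_j$ for $j\ge1$ are differential operators.
* We have $[\nabla,\partial_e]\in\Omega\otimes E$, and $\Omega$ is central in $\mathcal D$. So $t_0$ is also a derivation of the commutative algebra $K\otimes_CS$, and its components have order at most one.

A term of $m_n^{(k)}$ contains at most $n+k$ factors $h$. Only $h$ lowers $V$-degree, and it lowers it by one. Thus only intermediate results with $a\le n+k$ contribute.

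The $W$-degree starts at zero and is subadditive under products. It increases by one under $h$, and by at most $j+1$ under $t_j$. Hence $q\le n+2k$ throughout.

So $m_n^{(k)}$ is a finite sum of composites of polydifferential operators.

**Step 3: the brackets.** Let $x=f+e\in\mathfrak n\otimes(C\oplus E)$ have degree one, and define $F$ by (2.2). The subspace $\mathcal D_{\le1}$ is closed under commutators and $F^2=\frac12[F,F]$. So $F$ has order at most one. Moreover, $F\in N$ and $pF=x$.

Put $Z=dF+F^2=(D+F)^2$. The identities $HdI=0$ and $HdH=H$ give $HZ=0$, and (2.2) gives $pZ=\hat m(x)$. By (3.4),
$$F\equiv i(x),\qquad Z\equiv i(\hat m(x))\pmod{J\otimes S}.$$
Extend $\mathrm{ev}_e$ to $K$ by zero on $J$. The second congruence gives
$$\hat m(x)=(\mathrm{ev}_e\otimes1)Z.$$

Write $D+F=\Xi+g$, where $\Xi$ is a derivation extending $Q$ and $g\in K$ is odd. The first congruence gives
$$g\equiv f,\qquad \Xi y\equiv\langle e,y\rangle-\delta y\pmod J\qquad(y\in W).$$
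Hence $\mathrm{ev}_e(\Xi y)=0$. By the Leibniz rule, $\mathrm{ev}_e\circ\Xi$ vanishes on $J$. Now $Z=\Xi(g)+\Xi^2$, and therefore its two components satisfy
$$\mathrm{ev}_e(\Xi g)=\mathrm{ev}_e(Qf),\qquad
\mathrm{ev}_e(\Xi^2y)=\mathrm{ev}_e\,Q\big(\langle e,y\rangle-\delta y\big).$$
Comparison with (2.1) gives $\hat m(x)=\kappa(x)$. This proves (1).

Taking components of weight $1-n$, we find $\operatorname{Alt}m_n^{(1)}=\lambda_n$ on $C\oplus E$. The $A_\infty$-relations give $d_{\rm H}m^{(1)}=0$, so both sides are multiderivations. They therefore agree on $S$. Thus $U^\nabla$ is a flat homogeneous quantization.

**Step 4: unit and linearity.** We have $I(1)=1$ and $m_1(1)=0$. The relations $HI=0$, $pH=0$ and $H^2=0$ kill every tree with at least three leaves in which some input is $1$. Together with $pI=1$, this proves strict unitality.

Let $f\in C$ and $\varphi=I(f)$. Both $\varphi$ and $d\varphi=I(Q_0f)$ lie in $K\cap N$. Since $N=\ker(\delta^*\otimes1)$, left multiplication by either element preserves $N$. Also $p(\varphi z)=f\,p(z)$ for all $z\in\mathcal D$.

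For $u\in S$, both $\varphi I(u)$ and its differential lie in $N$. The homotopy identity then gives
$$\varphi I(u)=Ip(\varphi I(u))=I(fu).$$
For $z\in\mathcal D$ we have $z\equiv dHz$ modulo $N$. Hence $\varphi z\equiv(-1)^{|f|}d(\varphi Hz)$ modulo $N$. As $\varphi Hz\in N\cap\ker p$, applying $H$ gives
$$H(\varphi z)=(-1)^{|f|}\varphi Hz.$$
In each tree we can therefore move $f$ from the first leaf to the root. This proves (2).

**Step 5: independence of $\nabla$.** Let $\nabla^0,\nabla^1$ be torsion-free, and put $\nabla^s=(1-s)\nabla^0+s\nabla^1$. Let $\Theta=\Bbbk[s,ds]$, with de Rham differential $d_s$.

Consider the $L_\infty$-algebroid $(\Theta\otimes C,\ \Theta\otimes E,\ d_s+Q)$. It has the torsion-free connection $d_s+\nabla^s$. Let $X'$ be the corresponding element from Lemma 3.2.

Take $d_s-[\delta,-]$ as the unperturbed differential, and the $\Theta$-linear operator $[\nabla^s+X',-]$ as the perturbation. Transfer gives an $A_\infty$-structure on $\Theta\otimes S$ of the form
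$$d_s+m(s)+ds\,\beta(s).$$
All the formulas commute with evaluation at the endpoints, so $m(0)=m^{\nabla^0}$ and $m(1)=m^{\nabla^1}$. Steps 1 and 2 apply, and show that each component is polydifferential and polynomial in $s$.

The form $ds$ enters only through the $X'_j$ with $j\ge1$. It therefore occurs only in terms with $k\ge2$. So every component of $\beta_n(s)$ has weight at most $-n$, as required of the generator of an equivalence. Also $\beta_0=0$.

The $ds$-part of the $A_\infty$-relations is
$$\partial_sm(s)=\pm[\beta(s),m(s)].$$
The generators of flat equivalences form a pronilpotent Lie algebra. The Magnus series therefore integrates this equation to a flat equivalence from $m(0)$ to $m(1)$. This proves (3). ∎

## 5. Proof of Theorem B

### 5.1. The universal representation

Put $Q_+=Q-Q_0$. Let $B$ be a graded algebra with a map from $C$, and let $\tau\in\mathfrak m\hat\otimes B$ have degree one. The formula
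$$Q_\tau^+(\omega\otimes b)=Q_+\omega\otimes b+(-1)^{|\omega|}\omega\,\tau\,b$$
defines an operator on $\Omega\hat\otimes B$ if and only if
$$[\tau,f]:=\tau f-(-1)^{|f|}f\tau=Q_+f\otimes1\qquad(f\in C).\tag{5.1}$$
In that case, apply $(Q_\tau^+)^2$ to $f\otimes1=1\otimes f$. This gives
$$[Q_\tau^+\tau,f]=Q_+^2f\otimes1 .\tag{5.2}$$

If $B$ is a dg algebra under $(C,Q_0)$, put $d_0=Q_0\otimes1+1\otimes d$. The Leibniz rule forces $Q_\tau=d_0+Q_\tau^+$. A representation is thus the same as an element $\tau$ satisfying (5.1) and
$$d_0\tau+Q_\tau^+\tau=0.\tag{5.3}$$

Let $T_n$ be the dual of $S^nV$, shifted so that the canonical element of $S^nV\otimes_CT_n$ has degree one. Then $T_n\cong S^n(E[1])[-1]$. We identify $T_1=E$ so that the canonical element is $\delta\in V\otimes E$. Put $T=\bigoplus_{n\ge1}T_n$.

An element $\tau$ is the same as a left $C$-linear map $T\to B$ of degree zero, written $x\mapsto\tau(x)$. Likewise, $Q_+|_C$ is the same as a $C$-linear map $\rho:T\to\operatorname{Der}C$. Equation (5.1) reads $[\tau(x),f]=\rho(x)f$.

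Let $\mathbb U$ be the algebra generated by the algebra $C$ and the left $C$-module $T$, subject to
$$[x,f]=\rho(x)f\qquad(x\in T,\ f\in C).\tag{5.4}$$
Let $\tau$ correspond to the map $T\to\mathbb U$.

**Lemma 5.1.** *There is a unique differential on $\mathbb U$ that extends $Q_0$ and satisfies (5.3). The resulting representation is universal.*

*Proof.* Let $\mathbb U'$ be the algebra defined in the same way but without (5.4). Equation (5.3) prescribes $dx\in\mathbb U$ for $x\in T$, compatibly with the Leibniz rule for $fx$. It thus defines a derivation $d:\mathbb U'\to\mathbb U$.

The relations (5.4) are the coefficients of $[\tau,f]-Q_+f\otimes1$. By (5.1)–(5.3), in $\mathfrak m\hat\otimes\mathbb U$ we have
$$\begin{aligned}
d_0\big([\tau,f]-Q_+f\otimes1\big)&=[d_0\tau,f]-[\tau,Q_0f]-Q_0Q_+f\otimes1\\
&=-(Q_+^2+Q_+Q_0+Q_0Q_+)f\otimes1=0 .
\end{aligned}$$
So $d$ descends to $\mathbb U$.

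The operator $Q_\tau=d_0+Q_\tau^+$ satisfies the bimodule Leibniz rule, and $Q_\tau^2(1\otimes1)=0$. Hence $Q_\tau^2=1\otimes d^2$. It follows that
$$(1\otimes d^2)\tau=Q_\tau^3(1\otimes1)=0.$$
Thus $d^2$ vanishes on generators. Universality is immediate from (5.1) and (5.3). ∎

Filter $\mathbb U$ by giving $C$ weight $0$ and $T_n$ weight $n$. By (5.3), the differential preserves this filtration.

**Lemma 5.2.** *There is a quasi-isomorphism of dg algebras $\varpi:\operatorname{gr}\mathbb U\to(S,\lambda_1)$ that is the identity on $C$ and $T_1=E$, and zero on $T_n$ for $n\ge2$.*

*Proof.* By (5.4), the tensor algebra $\operatorname{Tens}_C(T)$ surjects onto $\operatorname{gr}\mathbb U$.

Each $T_n$ is projective. So we can extend $\rho(x)$ to a derivation $\nabla'_x$ of $\operatorname{Tens}_C(T)$ that preserves each $T_n$ and depends $C$-linearly on $x$. The operators
$$w\mapsto x\otimes w+\nabla'_xw$$
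satisfy (5.4), and so define an action of $\mathbb U$ on $\operatorname{Tens}_C(T)$. The map $u\mapsto u\cdot1$ induces a left inverse to our surjection. Hence $\operatorname{gr}\mathbb U=\operatorname{Tens}_C(T)$.

In (5.3), the terms involving $Q_+$ lower the filtration. On $\operatorname{gr}\mathbb U$ the equation becomes $d_0\tau+\tau^2=0$. So $\operatorname{gr}\mathbb U$ is the cobar construction over $C$ of the dg coalgebra $S_C(E[1])$, and $\varpi$ is its standard map to $S$.

First ignore the internal differential. For a graded vector space, the standard map is a quasi-isomorphism, by Koszulness of the symmetric algebra [LV, Chapter 3]. Tensoring with $C$ and passing to a retract gives the same statement for $E$.

In each weight, $\ker\varpi$ is therefore a double complex with finitely many tensor lengths, exact in the cobar direction. Its total complex is acyclic. ∎

### 5.2. The morphism $\Phi$

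Call a representation *filtered* if $B$ has an increasing multiplicative filtration by subcomplexes $\mathcal F_r$, with $C$ mapping to $\mathcal F_0$ and $\tau(T_n)\subset\mathcal F_n$.

**Proposition 5.3.** *A representation determines an $A_\infty$-morphism $\Phi:U^\nabla\rightsquigarrow B$, naturally in $B$. Its linear part $\Phi_1$ is left $C$-linear and unital. If the representation is filtered, then for $e_1,\dots,e_r\in E$,*
$$\Phi_1(e_1\cdots e_r)\equiv\frac1{r!}\sum_{\sigma\in S_r}\pm\,\tau(e_{\sigma(1)})\cdots\tau(e_{\sigma(r)})\pmod{\mathcal F_{r-1}},\tag{5.5}$$
*with Koszul signs.*

*Proof.* On $K_B=\prod_{a,q}S^aV\otimes_CS^qW\otimes_CB$, define
$$D_B(\varphi\otimes b)=D\varphi\otimes b+(-1)^{|\varphi|}\big(\varphi\,\tau\,b+\varphi\otimes db\big).$$
This is well defined by (5.1). Its square is $(K,B)$-bilinear and kills $1\otimes1$, so $D_B^2=0$.

The algebra $\mathcal D$ acts on the factor $K$ of $K_B$. Its elements are $\Omega$-linear, and $\tau$ has coefficients in $\Omega$. Hence $[D_B,z]=[D,z]$ for $z\in\mathcal D$. So $K_B$ is a dg $(\mathcal D,B)$-bimodule.

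By Lemma 3.1, $(i,p,-h)$ contracts $K_B$ onto $(B,d)$ for the differential $-\delta+\nabla_0\otimes1+1\otimes d$. The rest of $D_B$ is
$$t_B=X+\sum_{n\ge1}\theta_n,\qquad
\theta_n(\varphi\otimes b)=\nabla_n\varphi\otimes b+(-1)^{|\varphi|}\varphi\,\tau_n\,b,$$
where $\tau_n$ is the component of $\tau$ in $S^nV\otimes_CB$.

The operator $t_B$ is right $B$-linear, $pt_B=0$, and $ht_B$ raises $W$-degree. By (T1), we obtain a right $B$-linear contraction of $(K_B,D_B)$ onto $(B,d)$. Its projection is $p$, and its inclusion is $b\mapsto\nu b$, where
$$\nu=\sum_{l\geq0}(ht_B)^l(1\otimes1).$$

By (T3), we get an $A_\infty$-morphism $\Psi$ from $\mathcal D$ to the algebra of right $B$-linear endomorphisms of $B$, which is $B$ itself. Put $\Phi=\Psi\circ\mathbb I$. This is natural in $B$. Since $I(u)\equiv i(u)$ modulo $J\otimes S$,
$$\Phi_1(u)=p(\partial_u\nu).$$
In particular, $\Phi_1$ is $C$-linear and unital.

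For $u\in S^rE$, only the component of $\nu$ with $(a,q)=(0,r)$ matters. Consider a contributing term with $l$ factors $h$.

Counting $W$-degree gives $l\le r$, with equality only if no factor $X$ occurs. Counting $V$-degree shows that the indices $n$ of the factors $\theta_n$ sum to at most $l$. So the term has coefficients in $\mathcal F_l$. If $l=r$, all $r$ perturbation factors must equal $\theta_1$. Modulo $\mathcal F_{r-1}$, each of them acts as multiplication by $\tau_1$.

We may now compute in the subalgebra of $\operatorname{gr}B$ generated by $C$ and $\tau(E)$, where $C$ is central by (5.1). Put $\chi=h\tau_1$. Then $\partial_e\chi=\tau(e)$ and $h(\tau_1\chi^{q-1})=\chi^q/q$. So the required component of $\nu$ is $\chi^r/r!$. Applying $\partial_{e_1}\cdots\partial_{e_r}$ gives (5.5). ∎

To finish the proof of Theorem B, take $B=\mathbb U$. By (5.5), $\Phi_1$ is filtered and $\varpi\circ\operatorname{gr}\Phi_1=\mathrm{id}_S$. By Lemma 5.2, $\operatorname{gr}\Phi_1$ is a quasi-isomorphism. Both filtrations are exhaustive and bounded below, so $\Phi_1$ is a quasi-isomorphism. ∎

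## 6. Proof of Theorem C

We recall the construction of [SVX]. The space $\mathfrak l=\Gamma(\pi^!L)$ consists of pairs $(Y,v)$ with
$$Y\in\operatorname{Der}C,\qquad v\in C\otimes_R\Gamma(L),\qquad Y|_R=\rho_L(v).$$
Call a pair *projectable* if $v\in\Gamma(L)$. Such pairs generate $\mathfrak l$ over $C$, and their bracket is computed componentwise.

The section $s_A=(d_A,\ A\hookrightarrow L)$ satisfies $[s_A,s_A]=0$. So $B=\mathcal U(\pi^!L)$ is a dg algebra with $d=[s_A,-]$.

In [SVX, Section 4], $B$ is contracted onto $C\otimes_R\mathcal U_{L/A}$. The projection $P_{\mathcal U}$ is $C$-linear and filtered. On projectable pairs it satisfies
$$P_{\mathcal U}\big((Y_1,v_1)\cdots(Y_r,v_r)\big)=\overline{v_1\cdots v_r}.\tag{6.1}$$
By definition, $\mathbb A(L,A)$ is the transferred $A_\infty$-algebra. By (T2), $P_{\mathcal U}$ extends to an $A_\infty$-morphism $\mathbb P:B\rightsquigarrow\mathbb A(L,A)$.

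We now construct a representation in $B$. Let $j:L/A\to L$ be the splitting used to identify $\Omega$ with $\Gamma(\Lambda L^\vee)$.

Elements of $\Omega\otimes_C\mathfrak l$ are pairs consisting of a derivation $C\to\Omega$ and a compatible element of $\Omega\otimes_R\Gamma(L)$. Put
$$\tilde\tau=(d_L|_C,\ \mathrm{id}_L)\in\Omega\otimes_C\mathfrak l .$$
Then $[\tilde\tau,f]=Qf\otimes1$ for $f\in C$. Hence
$$\tilde Q(\omega\otimes b)=Q\omega\otimes b+(-1)^{|\omega|}\omega\,\tilde\tau\,b$$
is a well-defined right $B$-linear operator on $\Omega\otimes_CB$.

We claim that $\tilde Q^2=0$, or equivalently $\tilde Q\tilde\tau=0$. Writing $\tilde\tau=\sum\phi^\alpha\otimes w_\alpha$, we have
$$\tilde Q\tilde\tau=\sum Q\phi^\alpha\otimes w_\alpha+\frac12\sum(-1)^{|\phi^\alpha|}\phi^\alpha\phi^\gamma\otimes[w_\gamma,w_\alpha]\ \in\ \Omega\otimes_C\mathfrak l .$$
Its derivation component sends $f$ to $Q^2f=0$, by the argument used for (5.2).

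For the other component, write $\mathrm{id}_L=\sum\zeta^\alpha\otimes v_\alpha$. We may take the $w_\alpha$ to be projectable lifts of the $v_\alpha$, together with pairs of the form $(Y,0)$. The component in $\Omega\otimes_R\Gamma(L)$ is then
$$\sum d_L\zeta^\alpha\otimes v_\alpha+\frac12\sum\zeta^\alpha\zeta^\gamma\otimes[v_\alpha,v_\gamma].$$
This vanishes by the defining formula for $d_L$ on one-forms. The claim follows.

Define $Q_\tau x=\tilde Qx-(-1)^{|x|}x\,s_A$. This operator satisfies the bimodule Leibniz rule for $Q$ and $d=[s_A,-]$. It squares to zero because $s_A^2=0$. Moreover, $\tilde\tau$ reduces to $s_A$ modulo $\mathfrak m$, so
$$\tau=\tilde\tau-s_A\in\mathfrak m\otimes_C\mathfrak l.$$
We have obtained a representation in $B$, filtered for the order filtration. For $e\in\Gamma(L/A)$, the pair $\tau(e)$ is projectable, with second component $j(e)$.

Consider $\mathbb P\circ\Phi:U^\nabla\rightsquigarrow\mathbb A(L,A)$. Its linear part $P_{\mathcal U}\Phi_1$ is $C$-linear and filtered. By (5.5) and (6.1), for $e_1,\dots,e_r\in\Gamma(L/A)$,
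$$P_{\mathcal U}\Phi_1(e_1\cdots e_r)=\overline{j(e_1)\cdots j(e_r)}+\text{terms of lower order}.$$
The PBW theorem for Lie pairs [LSX, Theorem 2.1] says that this leading term defines an isomorphism $\Gamma(S(L/A))\cong\operatorname{gr}\mathcal U_{L/A}$. Hence $P_{\mathcal U}\Phi_1$ is bijective and has identity symbol. An $A_\infty$-morphism with bijective linear part is an isomorphism. ∎

## 7. Proof of Theorem D

In the smooth case, $S=\Gamma(S(G\oplus G'))$. We use the graded Hochschild–Kostant–Rosenberg theorem [CF, CFL]:

> The map $\operatorname{Alt}$ identifies the cohomology of the polydifferential Hochschild complex of $S$ with the space of antisymmetric multiderivations.

The differential $d_{\rm H}$ preserves weight, so primitives can be chosen homogeneous. It vanishes on cochains of arity zero, so primitives can also be chosen with no component of arity zero.

Give a cochain of arity $n$ and weight $w$ the **level** $1-n-w$. Levels add under the Gerstenhaber bracket. The cochain $m^{(k)}$ has level $k-1$, and $\beta^{(k)}$ has level $k$.

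**Lemma 7.1.** *Antisymmetric multiderivations of level at least $2$ vanish. Families of level $1$ correspond bijectively to elements $\omega\in\Omega$: the family $\omega^\sharp$ has generating function $f+e\mapsto\mathrm{ev}_e\omega$ on $C\oplus E$. Moreover,*
$$[\lambda,\omega^\sharp]=\pm(Q\omega)^\sharp.$$

*Proof.* A multiderivation of arity $n$ is determined by its values on $C\oplus E$. So it vanishes if its weight is less than $-n$. If its weight is $-n$, it is the same as an antisymmetric $C$-multilinear map $E^n\to C$, that is, an element of $S^nV$.

Up to sign, the bracket of the two generating functions is
$$\mathrm{ev}_e\,Q(\mathrm{ev}_e\omega)-\mathrm{ev}_e(\iota_{\kappa(e)}\omega),$$
where $\iota_v$ is the $C$-linear derivation with $\iota_v\delta y=\langle v,y\rangle$. As a function of $\omega$, this is a derivation along $\mathrm{ev}_e$. By (2.1), it agrees with $\mathrm{ev}_eQ\omega$ for $\omega\in C$ and for $\omega\in V$. Hence it agrees for all $\omega$. ∎

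We treat both classifications together. In the flat case, restrict throughout to cochains of arity at least one, and replace $\Omega$ by $\mathfrak m$. The $A_\infty$-relations are
$$d_{\rm H}m^{(k)}+\frac12\sum_{0<j<k}[m^{(j)},m^{(k-j)}]=0.\tag{7.1}$$
Write $\bar m=m^\nabla$. Call a quantization $m$ *normalized* if $m^{(1)}=\bar m^{(1)}$.

**(a) Every quantization can be normalized.** The difference $m^{(1)}-\bar m^{(1)}$ is a cocycle killed by $\operatorname{Alt}$. So it equals $d_{\rm H}\beta^{(1)}$ for some $\beta^{(1)}$ with $\beta^{(1)}_0=0$. Then $e^{\operatorname{ad}\beta^{(1)}}m$ is normalized.

**(b) The invariant.** Let $m$ be normalized. By (7.1) for $k=2$, the difference $c=m^{(2)}-\bar m^{(2)}$ is a cocycle of level one. So $\operatorname{Alt}c=\omega(m)^\sharp$ for a unique $\omega(m)\in\Omega$ of degree two. Equation (7.1) for $k=3$ gives
$$d_{\rm H}(m^{(3)}-\bar m^{(3)})+[\bar m^{(1)},c]=0.$$
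Applying $\operatorname{Alt}$ and Lemma 7.1, we get $Q\omega(m)=0$.

**(c) Every closed $\omega$ of degree two occurs.** Choose a cocycle $c$ of level one with $\operatorname{Alt}c=\omega^\sharp$. Put $m^{(1)}=\bar m^{(1)}$ and $m^{(2)}=\bar m^{(2)}+c$. Then (7.1) holds for $k\le2$.

Suppose it holds below order $k\geq3$. By the Jacobi identity, the sum in (7.1) is a cocycle, and it has level $k-2$. For $k=3$ its class is a multiple of $[\lambda,\omega^\sharp]=0$. For $k\ge4$ its class vanishes by Lemma 7.1. So we can solve for $m^{(k)}$.

**(d) Normalized quantizations with the same $\omega$ are equivalent.** Suppose two of them agree below order $k\ge2$. Their difference in order $k$ is a cocycle of level $k-1$. It is exact: by assumption if $k=2$, and by Lemma 7.1 if $k\geq3$. We remove it with some $e^{\operatorname{ad}\beta^{(k)}}$, which leaves lower orders unchanged. The composite of these equivalences converges.

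**(e) Equivalences change $\omega$ by exactly the coboundaries.** Let $m$ be normalized and $m'=e^{\operatorname{ad}\beta}m$. Then $m'$ is normalized if and only if $d_{\rm H}\beta^{(1)}=0$. In that case $\operatorname{Alt}\beta^{(1)}=\alpha^\sharp$ for some $\alpha\in\Omega$ of degree one, and every such $\alpha$ occurs. We have
$$m'^{(2)}-m^{(2)}=[\beta^{(1)},\bar m^{(1)}]-d_{\rm H}\beta^{(2)}.$$
Hence $\omega(m')-\omega(m)=\pm Q\alpha$.

By (a)–(e), the map $m\mapsto[\omega(m)]$ gives both bijections.

They do not depend on $\nabla$. Indeed, Theorem A(3) provides a flat equivalence from $m^\nabla$ to $m^{\nabla'}$. It carries quantizations normalized for $\nabla$ to quantizations normalized for $\nabla'$, and it preserves the difference $c$.

Finally, homogeneity and $\lambda_0=0$ show that the curvature of any quantization is $\epsilon^2m_0^{(2)}$, with $m_0^{(2)}\in C$. The normalization in (a) does not change this element. For normalized $m$ it is the component of $\omega(m)$ in $C$, because $\bar m$ is flat.

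Forgetting flatness corresponds to the natural map $H^2(\mathfrak m)\to H^2(\Omega)$. The last assertion of the theorem therefore follows from the exact sequence
$$H^2(\mathfrak m,Q)\to H^2(\Omega,Q)\to H^2(C,Q_0).\qquad∎$$
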